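\documentclass[oneside,a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\widetilde}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
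\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\large\textbf{REALIZATION OF THE TWISTED ALEXANDER MODULES OF KNOTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
Let $\alpha$ be an irreducible complex representation of a finite group $G$ such that the commutator subgroup of $\alpha(G)$ does not have prime power order. We determine the twisted Alexander modules which arise from $\alpha$ and surjections of knot groups onto $G$ with a given meridian. The only constraint is duality on the infinite cyclic cover, with a radical and a Witt class dictated by the longitude. When the commutator subgroup of $G$ is perfect, for instance when $G$ is simple or a symmetric group of degree at least $5$, we characterize the twisted Alexander modules for all complex representations of $G$ simultaneously. This gives twisted analogues of the realization theorems of Seifert and Levine.
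\end{abstract}

\section{Introduction}

Seifert \cite{Sei35} determined the Alexander polynomials of knots in $S^3$. He showed that, up to units, they are exactly the polynomials $f\in\Z[t^{\pm1}]$ such that
\begin{equation}\label{eqSeifert}
f(t^{-1})=f(t)\quad\text{and}\quad f(1)=1.
\end{equation}
Levine used surgery on unknotted circles to extend this from the polynomial to the rational Alexander module.

\begin{theorem}\label{thmLevine}
(\cite{Lev65}) A $\Q[t^{\pm1}]$-module is the rational Alexander module of a knot if and only if it is a finite direct sum of modules $\Q[t^{\pm1}]/(f)$, where each $f\in\Z[t^{\pm1}]$ satisfies (\ref{eqSeifert}).
\end{theorem}

Lin \cite{Lin01} and Wada \cite{Wad94} introduced Alexander polynomials twisted by a representation of the knot group. Representations with finite image already carry a great deal of information. For example, they detect fibered knots \cite{FV11}. We use the homological definition of Kirk and Livingston \cite{KL99}. Throughout, $G$ is a finite group and $g\in G$ is an element whose conjugates generate $G$.

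\begin{definition}
A \textit{colored knot} is an oriented knot $K\subset S^3$, with exterior $X$ and a base point on $\partial X$, together with a surjection $\rho:\pi_1(X)\to G$ which sends the meridian to $g$. Its \textit{longitude} is the image under $\rho$ of the preferred longitude. Let $\phi:\pi_1(X)\to\Z$ be the abelianization. For a complex representation $\alpha:G\to\GL(V)$, let $\gamma\in\pi_1(X)$ act on $V[t^{\pm1}]$ by $t^{\phi(\gamma)}\alpha(\rho(\gamma))$. The \textit{twisted Alexander module} is $H_1(X;V[t^{\pm1}])$, and the \textit{twisted Alexander polynomial} $\Delta_{K,\alpha}$ is its order over $\C[t^{\pm1}]$. We write $\doteq$ for equality up to a unit of this ring.
\end{definition}

The symmetry in (\ref{eqSeifert}) was generalized by Kitano for orthogonal representations and by Kirk and Livingston for unitary representations.

\begin{theorem}
(\cite{Kit96,KL99}) For every colored knot and every $\alpha$, we have $\Delta_{K,\alpha}(t)\doteq\overline{\Delta_{K,\alpha}}(t^{-1})$.
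\end{theorem}

Friedl, Kim and Kitayama \cite{FKK12} found a further constraint on the parity of the degree. For metabelian groups, factorizations and congruences were studied by Hirasawa and Murasugi \cite{HM09} and by Boden and Friedl \cite{BF14}. Much less is known about the converse direction. The closest result that we know is due to Ishikawa, Morifuji and Suzuki, who determined when the zero polynomial occurs.

\begin{theorem}\label{thmIMS}
(\cite{IMS23}) There exists a knot whose group surjects onto $G$, with vanishing twisted Alexander polynomial for the regular representation, if and only if the order of $[G,G]$ is not a prime power.
\end{theorem}

Here and below, $1$ counts as a prime power. We are not aware of an analogue of Seifert's theorem for any nonabelian simple group $G$.

The twisted Alexander modules for the various $\alpha$ can be collected into a single module. Put
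$$
N:=[G,G],\qquad \mu:=(g,1)\in G\times\Z,\qquad \Gamma:=N\rtimes\langle\mu\rangle\subset G\times\Z .
$$
For every colored knot, the image of $(\rho,\phi)$ is $\Gamma$. Let $\wt X$ be the associated $\Gamma$-cover and let $\calH(K):=H_1(\wt X;\Q)$. Since $N$ is finite, we have
\begin{equation}\label{eqTwisted}
H_1(X;V[t^{\pm1}])\cong (V\otimes_\Q\calH(K))^N ,
\end{equation}
where $\Gamma$ acts diagonally on the tensor product and $t$ acts as $\mu^{-1}$. Hence the realization problem takes the following form.

\begin{problem}\label{probMain}
Determine the set $\calC(G,g)$ of isomorphism classes of the $\Q\Gamma$-modules $\calH(K)$, where $K$ runs over all colored knots.
\end{problem}

\begin{remark}
\begin{enumerate}
\item A \textit{block} is a nonzero central idempotent of $\Q N$ which is fixed by conjugation by $g$ and is minimal with this property. We have $\calH(K)=\bigoplus_e e\calH(K)$, where $e$ runs over the blocks. If $\alpha$ is irreducible, then exactly one block $e$ is nonzero on $V$, and the module (\ref{eqTwisted}) depends only on $e\calH(K)$.
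\item A block $e$ is \textit{primary} if the image of $N$ in $e\Q N$ has prime power order. The block of an irreducible $\alpha$ is primary if and only if $|\alpha(N)|$ is a prime power.
\item The trivial block $e_0=|N|^{-1}\sum_{n\in N}n$ is primary, and $e_0\calH(K)$ is the rational Alexander module of $K$. If $N$ is perfect, then there is no other primary block.
\end{enumerate}
\end{remark}

The answer depends on the longitude. Let $\Lambda\subset N$ be the set of longitudes of colored knots. The group $\Gamma$ is normally generated by $\mu$ and has abelianization $\Z$, so a theorem of Johnson and Livingston describes $\Lambda$ as follows.

\begin{theorem}\label{thmJL}
(\cite{JL89}) An element $\lambda$ lies in $\Lambda$ if and only if $\lambda\in[N,N]$, $\lambda$ commutes with $\mu$, and the class in $H_2(\Gamma;\Z)$ of the torus defined by $(\mu,\lambda)$ is zero.
\end{theorem}

An $N$\textit{-space} is a finite-dimensional $\Q N$-module with an $N$-invariant alternating form $\langle\,,\rangle$. A \textit{Lagrangian} of a nondegenerate $N$-space is a $\Q N$-submodule $L$ with $L^\perp=L$. A space which has a Lagrangian is \textit{hyperbolic}. Two nondegenerate $N$-spaces have the same \textit{Witt class} if they become isometric after hyperbolic spaces are added to them. For a $\Q N$-module $U$, write $\Ind U:=\Q\Gamma\otimes_{\Q N}U$.

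\begin{definition}\label{defD}
Let $\lambda\in\Lambda$ and let $e$ be a block.
\begin{enumerate}
\item $B_\lambda$ is the quotient of the permutation module $\Q[\Gamma/\langle\mu,\lambda\rangle]$ by its invariant line.
\item Choose a compact connected oriented surface $S$ with one boundary circle and a surjection $\pi_1(S)\to N$ which sends the boundary to $\lambda$. Let $\wt S$ be the associated cover. Then $w(\lambda)$ is the Witt class of the intersection form on $H_1(\wt S;\Q)$ modulo its radical. It depends only on $\lambda$ (Proposition \ref{propWitt}).
\item A $\lambda$\textit{-module in} $e$ is a finite-dimensional $e\Q\Gamma$-module $H$ with a $\Gamma$-invariant alternating form such that $\rad H\cong eB_\lambda$ as $\Q\Gamma$-modules and the $N$-space $H/\rad H$ has Witt class $e\,w(\lambda)$.
\item $\calD_e(\lambda)$ is the set of isomorphism classes of the modules
\begin{equation}\label{eqD}
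H/\Q\Gamma B_1\ \oplus\ \Ind(B_1\oplus U),
\end{equation}
where $H$ is a $\lambda$-module in $e$, $B_1$ is a $\Q N$-submodule of $\rad H$ and $U$ is a finite-dimensional $e\Q N$-module.
\end{enumerate}
\end{definition}

The finite-dimensional members of $\calD_e(\lambda)$ are the $\lambda$-modules themselves. The other members give the zero polynomial. We can now state our main theorem.

\begin{theorem}\label{thmMain}
\begin{enumerate}
\item If $K$ is a colored knot with longitude $\lambda$, then $e\calH(K)\in\calD_e(\lambda)$ for every block $e$.
\item Let $K_0$ be a colored knot with longitude $\lambda$, and choose $M_e\in\calD_e(\lambda)$ for each block $e$ which is not primary. Then there is a colored knot $K$ with longitude $\lambda$ such that $e\calH(K)\cong M_e$ if $e$ is not primary and $e\calH(K)\cong e\calH(K_0)$ if $e$ is primary.
\item Assume that $N$ is perfect. Then $M\in\calC(G,g)$ if and only if $e_0M$ is as in Theorem \ref{thmLevine} and there exists $\lambda\in\Lambda$ such that $eM\in\calD_e(\lambda)$ for every $e\ne e_0$.
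\end{enumerate}
\end{theorem}

For real representations with Schur index one the Witt condition is empty, and the result looks like Seifert's. The next theorem applies to every nontrivial irreducible representation of this kind of a perfect group. It also applies to every irreducible representation of $S_n$ ($n\ge5$) of degree greater than one which remains irreducible on $A_n$.

\begin{theorem}\label{thmPoly}
For $1\le k\le r$, let $F_k\subset\R$ be a number field and let $\alpha_k:G\to\GL(V_k)$ be a representation over $F_k$ such that $\alpha_k(N)$ spans $\End_{F_k}(V_k)$ over $\Q$. Assume that the blocks of the $\alpha_k$ are distinct and not primary. Let $\lambda\in\Lambda$ and $f_1,\cdots,f_r\in\C[t^{\pm1}]$. There is a colored knot $K$ with longitude $\lambda$ and $\Delta_{K,\alpha_k}\doteq f_k$ for all $k$ if and only if
$$
f_k\doteq\det\big(t\alpha_k(g)-1\mid V_k^{\lambda}\big)\cdot h_k(t+t^{-1})\qquad(1\le k\le r)
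$$
for some polynomials $h_k\in F_k[s]$, possibly zero. Here $V_k^\lambda$ is the fixed space of $\lambda$. If $N$ is perfect, then the Alexander polynomial of $K$ can be prescribed at the same time, subject only to (\ref{eqSeifert}).
\end{theorem}

Theorem \ref{thmMain} solves Problem \ref{probMain} when $N$ is perfect. For general $G$, it determines the non-primary blocks and shows that they interact with the primary blocks only through the longitude. We do not determine the nontrivial primary blocks, such as the one for $G=S_3$. They satisfy further constraints, as Theorem \ref{thmIMS} already shows. We also work in characteristic zero and up to scalars, so we make no claim about the integral normalization of the polynomials.

Here is the plan of the paper. In Section \ref{SubWitt} we show that $w(\lambda)$ is well-defined. In Section \ref{SubSeifert} we write $\calH(K)$ as the cokernel of a linear pencil attached to a Lagrangian. Section \ref{SubNec} proves Theorem \ref{thmMain}(1), which is a form of Milnor's duality theorem \cite{Mil68} (see \cite{KL99} for twisted coefficients). The argument is modeled on Trotter's reduction of Seifert matrices \cite{Tro62}. The main step is in Section \ref{SubSurgery}, where we show that every rational Lagrangian in the non-primary blocks is produced by surgery which leaves the ambient manifold equal to $S^3$. We finish the proof of Theorem \ref{thmMain} in Section \ref{SubSuff}. Section \ref{SecPoly} contains the proof of Theorem \ref{thmPoly} and two examples.

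\section{Preliminaries}

We fix some notation and recall standard facts.
\begin{itemize}
\item Homology has rational coefficients unless others are shown.
\item $I\subset\Z N$ is the augmentation ideal, $r\mapsto\bar r$ is the involution of $\Q N$ with $\bar n=n^{-1}$, and $A^*$ is the conjugate transpose of a matrix $A$ over $\Q N$.
\item Every finite-dimensional $\Q N$-module has an invariant positive definite form, so it is isomorphic to its dual. Hence the isotypic components of an $N$-space are mutually orthogonal.
\item Let $U$ be an isotropic submodule of an $N$-space $P$ with $U\cap\rad P=0$. By semisimplicity, there is an isotropic submodule $U'$ which is paired perfectly with $U$, and $P=P'\perp(U\oplus U')$ for some $P'$. The isometry class of $U\oplus U'$ depends only on the module $U$ and is denoted by $\Hyp(U)$.
\item Let $T$ be an isotropic submodule of a nondegenerate $N$-space $E$. Then $T^\perp/T$ has the same Witt class as $E$. If $L$ is a Lagrangian of $E$, then the image of $L\cap T^\perp$ is a Lagrangian of $T^\perp/T$, called the \textit{reduction} of $L$.
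\end{itemize}

\subsection{The classes $w(\lambda)$}\label{SubWitt}

\begin{lemma}\label{lemReal}
Let $F\subset\R$ be a number field, let $V$ be an $FN$-module such that $\Q N\to\End_F(V)$ is surjective, and let $q$ be an invariant positive definite $F$-bilinear form on $V$. For a finite-dimensional $F$-vector space $H'$, the $N$-invariant alternating $\Q$-bilinear forms on $V\otimes_FH'$ are exactly the forms $\operatorname{Tr}_{F/\Q}(q\otimes\omega)$, where $\omega$ is a uniquely determined alternating $F$-bilinear form on $H'$. The nondegenerate ones are hyperbolic.
\end{lemma}

\begin{proof}
The involution of $\Q N$ induces the adjoint involution of $q$ on $\End_F(V)$, which fixes $F$. So an invariant form satisfies $\langle cx,y\rangle=\langle x,cy\rangle$ for $c\in F$, and it is the trace of a unique invariant $F$-bilinear form. By Schur's lemma, the latter is $q\otimes\omega$ for a unique $\omega$. Since $q$ is symmetric, $\omega$ is alternating. Tensoring a Lagrangian subspace for $\omega$ with $V$ gives the last assertion.
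\end{proof}

We will use a theorem of Roquette \cite{Roq58} (see also \cite[Chapter 9]{Bou10}), in the way that is standard in $L$-theory \cite{HTW90}. It says that if $V$ is a simple rational module of a $p$-group $N$, then there are subgroups $N_0\trianglelefteq N_1\le N$ and a simple $\Q[N_1/N_0]$-module $V_1$ such that $V$ is induced from $V_1$, $\End_N(V)\cong\End_{N_1}(V_1)$, and $N_1/N_0$ is cyclic, generalized quaternion, semidihedral or dihedral.

\begin{proposition}\label{propWitt}
If a finite group $N$ acts freely on a closed oriented surface $\wt F$ and preserves its orientation, then the Witt class of $H_1(\wt F)$ is zero. Consequently $w(\lambda)$ does not depend on the choices made in Definition \ref{defD}.
\end{proposition}

\begin{proof}
If the action extends to a free action on a compact oriented $3$-manifold bounded by $\wt F$, then the kernel of the inclusion on $H_1$ is a Lagrangian. Thus the Witt class defines a homomorphism on $\Omega_2(BN)\cong H_2(N;\Z)$. It commutes with induction, and $H_2(N;\Z)$ is generated by the images of the Sylow subgroups. So we may assume that $N$ is a $p$-group.

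Fix a simple module $V$ and take $N_0,N_1,V_1$ as above. Let $\varepsilon\in\Q N_1$ be the central idempotent of $V_1$. Up to scaling the form, $\varepsilon H_1(\wt F)$ is the $V_1$-isotypic component of $H_1(\wt F/N_0)$, and $N_1/N_0$ acts freely on $\wt F/N_0$. This component has an $N_1$-invariant Lagrangian $L_1$. Indeed, $H_2(N_1/N_0;\Z)=0$ for the first three types of groups, and Lemma \ref{lemReal} applies to every simple rational module of a dihedral group.

By Frobenius reciprocity, $V_1$ occurs once in $V$ and in no other simple $\Q N$-module. The module $L:=\Q N\cdot L_1$ is a quotient of the module induced from $L_1$. Hence $L$ is $V$-isotypic and $\varepsilon L=L_1$. In particular, $L$ has half the dimension of the $V$-isotypic component of $H_1(\wt F)$. For $x\in L_1$ and $y\in L$ we have $\langle x,y\rangle=\langle x,\varepsilon y\rangle=0$, so $L$ is a Lagrangian of this component. This proves the first assertion.

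Now let $S$ and $S'$ be two choices in Definition \ref{defD}, and glue $\wt S$ to $-\wt S'$ to obtain $\wt F$. If $T\subset H_1(\wt F)$ is spanned by the gluing circles, then $T^\perp/T$ is the orthogonal sum of $H_1(\wt S)/\rad$ and the negative of $H_1(\wt S')/\rad$. So these two spaces have the same Witt class.
\end{proof}

\subsection{Seifert data}\label{SubSeifert}

For a connected Seifert surface $S\subset X$, let $Y$ be the result of cutting $X$ along $S$. We call $S$ \textit{good} if $\rho(\pi_1(S))=N$ and $Y$ is a handlebody.

\begin{lemma}\label{lemGood}
Every colored knot has a good Seifert surface.
\end{lemma}

\begin{proof}
Choose $S$ so that the subgroup $N_S:=\rho(\pi_1(S))$ of $N$ is as large as possible. Every element of $\pi_1(Y)$ is represented by an arc with both ends on the same side of $S$ near the base point, and we can add a tube to $S$ along this arc. By maximality, $\rho(\pi_1(Y))=N_S$. The two sides of $S$ contribute subgroups of $\rho(\pi_1(Y))$ which are conjugate by $g$, so $g$ normalizes $N_S$. Since $\pi_1(X)$ is generated by $\pi_1(Y)$ and the meridian, we obtain $\Gamma=N_S\rtimes\langle\mu\rangle$ and thus $N_S=N$.

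A Heegaard splitting of $Y$ provides arcs whose exterior in $Y$ is a handlebody. Move their ends to one side of $S$ and add tubes along them. The new $Y$ is this handlebody with $1$-handles attached.
\end{proof}

\begin{definition}\label{defDatum}
Fix $\lambda\in\Lambda$ and a block $e$, and put $B:=eB_\lambda$. A \textit{Seifert datum} $(P,E,i,j)$ consists of $N$-spaces $P=eP$ and $E=eE$, an identification of $\Q N$-modules $\rad P=B$, and linear maps $i,j:P\to E$ with the following properties.
\begin{enumerate}
\item[(a)] $E$ is nondegenerate and $\dim E=2\dim P$.
\item[(b)] $i(nx)=n\,i(x)$ and $j(nx)=gng^{-1}j(x)$ for $n\in N$.
\item[(c)] $\langle ix,iy\rangle=\langle x,y\rangle=-\langle jx,jy\rangle$ and $\langle ix,jy\rangle=0$.
\item[(d)] $jx=iy$ if and only if $x\in B$ and $y=\mu x$.
\end{enumerate}
For a Lagrangian $L$ of $E$, let $\cok(L)$ be the quotient of $\Ind(E/L)$ by the relations
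\begin{equation}\label{eqRel}
1\otimes jx=\mu\otimes ix\qquad(x\in P).
\end{equation}
\end{definition}

By (d), the maps $i$ and $j$ are injective and $iP\cap jP=iB=jB$. Counting dimensions gives
\begin{equation}\label{eqPerp}
(iP)^\perp=jP\quad\text{and}\quad(iB)^\perp=iP+jP .
\end{equation}
If $P=P'\perp P''$ with $P''$ nondegenerate, then $E=E'\perp iP''\perp jP''$ for a unique $E'$, and $(P',E',i,j)$ is again a Seifert datum.

Let $K$ be a colored knot with longitude $\lambda$ and let $S$ be a Seifert surface with $\rho(\pi_1(S))=N$. The preimage of $S$ in $\wt X$ consists of the translates $\mu^k\wt S$ of a connected $N$-cover $\wt S$. Let $\wt Y$ be the part of $\wt X$ between $\wt S$ and $\mu\wt S$. Put $\Sigma:=\partial Y$, $\wt\Sigma:=\partial\wt Y$ and
$$
P_S:=H_1(\wt S),\qquad E_S:=H_1(\wt\Sigma),\qquad L_S:=\ker\big(E_S\to H_1(\wt Y)\big).
$$
Orient $\wt\Sigma$ compatibly with $\wt S$. Let $i,j:P_S\to E_S$ be induced by $\wt S\subset\wt\Sigma$ and by $\wt S\to\mu\wt S\subset\wt\Sigma$, respectively.

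\begin{lemma}\label{lemMV}
For each block $e$, the quadruple $(eP_S,eE_S,i,j)$ is a Seifert datum, $eP_S/\rad$ has Witt class $e\,w(\lambda)$, and $eL_S$ is a Lagrangian. If $E_S\to H_1(\wt Y)$ is surjective, in particular if $S$ is good, then $e\calH(K)\cong\cok(eL_S)$.
\end{lemma}

\begin{proof}
The components of $\partial\wt X$ are cylinders indexed by $\Gamma/\langle\mu,\lambda\rangle$, and each contains one circle of $\partial\wt S$. These circles span $\rad P_S$, and the only relation is that their sum is zero. So $\rad P_S=B_\lambda$. Properties (b) and (c) are clear. The surface $\wt\Sigma$ consists of $\wt S$ and $\mu\wt S$ joined by annuli in the cylinders. This gives the Mayer--Vietoris sequence
$$
0\to B_\lambda\to H_1(\wt S)\oplus H_1(\mu\wt S)\to E_S\to\wt H_0(\partial\wt S)\to0,
$$
in which $\wt H_0(\partial\wt S)\cong B_\lambda$. Properties (a) and (d) follow. The Witt class is given by Proposition \ref{propWitt}, and $L_S$ is a Lagrangian by Poincar\'e--Lefschetz duality.

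Finally, $\wt X$ is the union of the translates $\mu^k\wt Y$. Since $\wt S$ and $\wt Y$ are connected, the Mayer--Vietoris sequence presents $\calH(K)$ as the quotient of $\Ind H_1(\wt Y)$ by the relations (\ref{eqRel}).
\end{proof}

Adding an unknotted handle to a good surface $S$ inside a small ball keeps it good and replaces $P_S$ by $P_S\perp\Hyp(\Q N)$. We call this a \textit{stabilization}.

\section{Proof of Theorem \ref{thmMain}}

We first show that $\calD_e(\lambda)$ is the set of modules $\cok(L)$, where $L$ is an arbitrary Lagrangian after stabilization. We then show that all of these Lagrangians come from knots when $e$ is not primary.

\subsection{Reduction of a Seifert datum and the necessary condition}\label{SubNec}

\begin{lemma}\label{lemGraph}
Let $(H,E,i,j)$ be a Seifert datum. Suppose that the action of $N$ on $H$ extends to an action of $\Gamma$ which preserves the form and agrees with the given action on $B$. Let $L$ be a Lagrangian which contains $jx-i\mu x$ for all $x\in H$, and put $B_1:=i^{-1}(L)$. Then $B_1\subset B$ and
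$$
\cok(L)\cong H/\Q\Gamma B_1\oplus\Ind B_1 .
$$
Moreover, every $\Q N$-submodule $B_1$ of $B$ arises from such a Lagrangian.
\end{lemma}

\begin{proof}
The set $T:=\{jx-i\mu x:x\in H\}$ is an isotropic submodule by (b) and (c). If $iy\in L$, then $iy\perp T$. So $\langle y,\mu x\rangle=0$ for all $x$, and $y\in B$.

Write $E/L=i(H/B_1)\oplus U$ as a $\Q N$-module. The relations (\ref{eqRel}) become $1\otimes i\mu x=\mu\otimes ix$ and involve only the first summand. Hence $\cok(L)\cong H/\Q\Gamma B_1\oplus\Ind U$. By (\ref{eqPerp}), the module $U\cong E/(L+iH)$ is dual to $L\cap jH$. We have $jx\in L$ if and only if $\mu x\in B_1$, and in that case $jx=i\mu x$. Thus $L\cap jH=iB_1$ and $U\cong B_1$.

For the last assertion, note that (d) gives $\dim T=\dim H-\dim B$ and $T\cap iB=0$. Also $iB\perp T$. Therefore $iB$ is a Lagrangian of $T^\perp/T$, and we can write $T^\perp/T=iB\oplus B'$ with $B'$ isotropic. Take for $L$ the preimage of $iB_1\oplus(B'\cap(iB_1)^\perp)$.
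\end{proof}

\begin{proposition}\label{propNec}
Let $(P,E,i,j)$ be a Seifert datum such that $P/B$ has Witt class $e\,w(\lambda)$. Then $\cok(L)\in\calD_e(\lambda)$ for every Lagrangian $L$ of $E$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim P$. Put $B_1:=i^{-1}(L)$.

\medskip
\noindent\textbf{Case 1.} $B_1\subset B$.

By (\ref{eqPerp}), we have $(iB)^\perp/iB=i(P/B)\oplus j(P/B)$. The reduction of $L$ meets the first summand trivially, so it projects isomorphically onto the second. Hence for each $x\in P$ there is an element $y\in P$, unique modulo $B_1$, such that $jx-iy\in L$. For $x\in B$ we can take $y=\mu x$. Lifting equivariantly on a complement of $B$, we obtain a linear map $\tau:P\to P$ such that
$$
jx-i\tau x\in L,\qquad\tau(nx)=gng^{-1}\tau(x),\qquad\tau|_B=\mu .
$$
The map $\tau$ preserves the form because $L$ is isotropic. Its kernel therefore lies in $B$, so it is bijective. Letting $\mu$ act by $\tau$ makes $P$ a $\lambda$-module, and Lemma \ref{lemGraph} applies.

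\medskip
\noindent\textbf{Case 2.} $B_1\not\subset B$.

Choose a nonzero submodule $U\subset B_1$ with $U\cap B=0$. It is isotropic because $iU\subset L$. Write $P=P'\perp(U\oplus U')$ with $U'$ isotropic, and let $(P',E',i,j)$ be the resulting smaller Seifert datum. For $T:=iU\oplus jU$ we have $T^\perp=E'\oplus T$. The reduction of $L$ is the Lagrangian $L':=E'\cap(L+T)$ of $E'$.

We have $E=(iU)^\perp\oplus iU'$, and $(iU)^\perp$ contains $L$, $T$ and $jU'$. The relations (\ref{eqRel}) for $x\in U$ kill $jU$. The relations for $x\in U'$ eliminate the generators $iU'$. What remains is the quotient of $\Ind\big((iU)^\perp/(L+T)\big)$ by the relations for $x\in P'$. These involve only the submodule $E'/L'$ of $(iU)^\perp/(L+T)$. If $U''$ is a complement of this submodule, then
$$
\cok(L)\cong\cok(L')\oplus\Ind U''.
$$
Since $P'/B$ and $P/B$ have the same Witt class, the induction hypothesis completes the proof.
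\end{proof}

Theorem \ref{thmMain}(1) follows from Lemmas \ref{lemGood} and \ref{lemMV} and Proposition \ref{propNec}. The proposition has the following converse.

\begin{proposition}\label{propLag}
Let $S$ be a good Seifert surface of a colored knot with longitude $\lambda$, and let $M\in\calD_e(\lambda)$. After any sufficiently large number of stabilizations, $eE_S$ has a Lagrangian $L$ with $\cok(L)\cong M$.
\end{proposition}

\begin{proof}
Write $M$ as in (\ref{eqD}). Every $N$-space is the orthogonal sum of its radical and a nondegenerate space, and every finite-dimensional $\Q N$-module is a summand of a free module. So after enough stabilizations, the equality of Witt classes gives an isometry of $N$-spaces
$$
eP_S\cong H\perp(U\oplus U')\perp(U_1\oplus U_1')
$$
which identifies the radicals as $\Q\Gamma$-modules. Here the last two summands are $\Hyp(U)$ and $\Hyp(U_1)$ for some $U_1$. The space $eE_S$ splits accordingly into three summands, and we choose $L$ in each of them.

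In the first summand, take the Lagrangian which Lemma \ref{lemGraph} provides for $B_1$. In the second, take $iU\oplus jU$. The relations (\ref{eqRel}) then eliminate $jU'$, and the contribution is $\Ind U'\cong\Ind U$. In the third, take $iU_1\oplus jU_1'$. The relations kill both $jU_1$ and $iU_1'$, and the contribution is zero.
\end{proof}

\subsection{A surgery procedure}\label{SubSurgery}

We begin with two algebraic lemmas. The first shows that a single unipotent isometry suffices to pass between two Lagrangians.

\begin{lemma}\label{lemComplement}
Let $L$ and $L'$ be Lagrangians of an $N$-space $E$. There are a Lagrangian $W$ and elements $y_l,z_l\in W$ ($1\le l\le m$) such that the map
\begin{equation}\label{eqTheta}
\theta(\xi):=\xi+\sum_{l=1}^m\sum_{n\in N}\big(\langle\xi,ny_l\rangle\,nz_l+\langle\xi,nz_l\rangle\,ny_l\big)
\end{equation}
is an automorphism of $E$ with $\theta(L)=L'$.
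\end{lemma}

\begin{proof}
Choose a Lagrangian complement $L^\circ$ of $L$ and an invariant positive definite form $q$ on $L^\circ$. Define $s:L^\circ\to L$ by $\langle x,sy\rangle=q(x,y)$. For each $c\in\Q$, the graph $W_c:=\{x+c\,sx:x\in L^\circ\}$ is a Lagrangian complement of $L$. Now extend scalars to $\C$ and take $c=\sqrt{-1}$. A nonzero vector $v=x+c\,sx$ satisfies $\langle v,\bar v\rangle=(\bar c-c)q(x,\bar x)\ne0$, so it does not lie in $L'\otimes\C$. Transversality of $W_c$ and $L'$ is the nonvanishing of a polynomial in $c$, so it also holds for some $c\in\Q$. Let $W$ be this common complement.

Let $\theta$ be the identity on $W$, and on $L$ let it be the projection to $L'$ along $W$. This is an equivariant isometry. The map $\theta-1$ factors through $E/W\cong W^*$ and takes values in $W$, so it is given by an $N$-invariant tensor in $W\otimes W$. This tensor is symmetric because $\theta$ is an isometry. By averaging, it is a sum of tensors of the form $\sum_n(ny\otimes nz+nz\otimes ny)$.
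\end{proof}

Integral surgery which returns $S^3$ has a unimodular linking matrix. The next lemma is what allows such a surgery to produce arbitrary denominators in the cover. It is a variant of the classical fact that $\bigcap_kI^k\neq0$ unless $|N|$ is a prime power.

\begin{lemma}\label{lemLattice}
Let $W$ be a finite-dimensional $\Q N$-module which is killed by every primary block. Then every finite subset of $W$ lies in a finitely generated $\Z N$-submodule $M$ such that $IM=M$.
\end{lemma}

\begin{proof}
The simple modules in one block are conjugate under powers of $g$. So on each simple summand of $W$, the group $N$ acts through a quotient whose order is not a prime power. By taking direct sums and rescaling, it is enough to find one full $\Z N$-lattice $M$ with $IM=M$ when $W$ is simple.

Take any full $\Z N$-lattice $M_0$ and put $M_k:=I^kM_0$. The element $|N|-\sum_{n\in N}n$ of $I$ acts on $W$ as $|N|$. Hence $[M_0:M_k]$ is finite and is divisible only by primes which divide $|N|$. Let $p$ be such a prime. There is an element $n\in N$ of order $d$ prime to $p$ which acts nontrivially on $W$. As $W$ is simple, $M':=\Z N(n-1)M_0$ has finite index in $M_0$. From $n^d=1$ we get $d(n-1)\in(n-1)^2\Z[n]$, and therefore $d^kM'\subset M_{k+1}$. So the $p$-part of $[M_0:M_k]$ is bounded independently of $k$. It follows that the decreasing sequence $(M_k)$ is eventually constant, and its final value is the required lattice.
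\end{proof}

Now fix a colored knot with a good Seifert surface $S$. Let $C=\Sigma\times[0,1]\subset Y$ be a collar with $\Sigma\times\{1\}=\partial Y$, and let $\wt C=\wt\Sigma\times[0,1]$. The closure of $S^3\setminus C$ consists of two handlebodies. For disjoint $1$-cycles $a,b$ in $\wt C$, let $\lk(a,b)$ be the intersection number of $b$ with a $2$-chain whose boundary is $a$ minus a cycle in $\wt\Sigma\times\{0\}$. In a projection to $\wt\Sigma$, this counts the crossings of $a$ over $b$ with signs. Thus
\begin{equation}\label{eqLk}
\lk(a,b)-\lk(b,a)=\delta\langle a,b\rangle ,
\end{equation}
where the sign $\delta=\pm1$ depends only on the orientations.

The proof of the next lemma adapts Levine's method of changing equivariant linking numbers \cite{Lev65}. See \cite{GL01} for the realization of Hermitian matrices over group rings by links, and \cite{KM09} for surgery on colored knots.

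\begin{lemma}\label{lemLink}
Let $W\subset E_S$ be an isotropic submodule with $e_0W=0$, and put $W_\Z:=W\cap H_1(\wt\Sigma;\Z)$. Let $x_k,y_k\in2W_\Z$ ($1\le k\le m$), and let $A\in\M_m(\Z N)$ be congruent to the identity modulo $I$. Then there is an oriented link $c_1\cup\cdots\cup c_{2m}$ in the interior of $C$ with the following properties.
\begin{enumerate}
\item In $S^3$, it is a split union of the Hopf links $c_k\cup c_{m+k}$.
\item Each $c_k$ lifts to a closed curve $\wt c_k\subset\wt C$, and the classes of these lifts are $x_1,\cdots,x_m,y_1,\cdots,y_m$.
\item Let $\wt c_k^{\,+}$ be the push-off of $\wt c_k$ which covers the $0$-framing of $c_k$ in $S^3$. Then the matrix $D$ with entries $D_{kl}:=\sum_{n\in N}\lk(\wt c_k^{\,+},n\wt c_l)\,n$ is equal to $\begin{pmatrix}O&A\\A^*&O\end{pmatrix}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the classes $x_k/2$ and $y_k/2$ by generic knots in $\wt C$, project them to $C$, and replace each component by a $(2,1)$-cable. The resulting link satisfies (2), and $\lk(\wt c_k,n\wt c_k)$ is even for every $n\ne1$.

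For every link satisfying (2), we have $D=D^*$ by (\ref{eqLk}), because $W$ is isotropic. Since $e_0W=0$ and $H_1(C;\Z)$ is torsion-free, each $c_k$ is null-homologous in $C$. Hence the augmentation of $D$ is the linking matrix in $S^3$, with zeros on the diagonal. In particular, the coefficient of $1$ in $D_{kk}$ is determined by the other coefficients.

A crossing change between $c_k$ and $c_l$ is made by pushing a finger of $c_k$ along a framed arc ending on $c_l$ and forming a clasp there. Suppose that the arc lies in $C$ and that its lift starting on $\wt c_k$ ends on $h\wt c_l$. We call $h$ the \textit{label} of the arc. The crossing change preserves (2). Apart from the coefficients of $1$ on the diagonal, it adds $\pm h$ to $D_{kl}$ and $\pm h^{-1}$ to $D_{lk}$, according to its sign. Consequently the coefficient in $D_{kk}$ of each element of order $2$ remains even.

We claim that any such arc in $S^3$ can be moved, by an isotopy fixing the link, to an arc in $C$ with any prescribed label. The two complementary handlebodies are regular neighborhoods of graphs, so the arc can be pushed into $C$ by general position. Next take a meridian disc of either handlebody, and form the band sum of the arc with the boundary of this disc along a path in $C$. This is an isotopy in the complement of the link. It multiplies the label by a conjugate of the image of that boundary curve or of its inverse, and every conjugate can be obtained because $\pi_1(C)\to N$ is surjective. Since $S^3$ is simply connected, these boundary curves normally generate $\pi_1(C)$. This proves the claim.

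By the claim, crossing changes inside $C$ turn the link into one which satisfies (1), with the linking number of $c_k$ and $c_{m+k}$ equal to $1$. Now make a crossing change between $c_k$ and $c_l$ with label $h$. Then undo its effect on the link type in $S^3$ by a crossing change of the opposite sign with label $1$. This preserves (1) and (2), and it adds $Z+Z^*$ to $D$, where the only nonzero entry of $Z$ is $Z_{kl}=\pm(h-1)$. By repetition we can add $Z+Z^*$ for every $Z\in\M_{2m}(I)$. The difference between $D$ and the matrix in (3) is Hermitian, has entries in $I$, and has even coefficients at the elements of order $2$ on its diagonal. So it is of this form.
\end{proof}

\begin{proposition}\label{propSurgery}
Let $S$ be a good Seifert surface of a colored knot $K_0$. Let $L$ be a Lagrangian of $E_S$ such that $eL=eL_S$ for every primary block $e$. Then there is a colored knot $K$ with the same longitude as $K_0$ such that $e\calH(K)\cong\cok(eL)$ for every block $e$.
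\end{proposition}

\begin{proof}
Apply Lemma \ref{lemComplement} in the sum of the non-primary blocks of $E_S$. We obtain an isotropic submodule $W$, killed by the primary blocks, and an automorphism $\theta$ of $E_S$ of the form (\ref{eqTheta}) with $\theta(L)=L_S$. Replace each $z_l$ by $-\delta z_l$, so that the double sum in (\ref{eqTheta}) now has the coefficient $-\delta$. Multiplying $y_l$ and dividing $z_l$ by the same integer, we may assume that $y_l\in2W_\Z$. By Lemma \ref{lemLattice}, after adding further terms with $y_l=0$, we may also assume that $M:=\sum_l\Z Nz_l$ satisfies $IM=M$.

Let $z$ be the column with entries $z_l$. Then $z=Zz$ for some $Z\in\M_m(I)$. For a positive integer $c$, put
$$
A:=1-Z+c\Big(|N|-\sum_{n\in N}n\Big)\in\M_m(\Z N),\qquad x:=Az=c|N|z .
$$
The matrix $A$ is the identity over $e_0\Q N$, and it equals $1-Z+c|N|$ over $(1-e_0)\Q N$. So we can choose $c$ such that $A$ is invertible over $\Q N$ and the entries $x_k$ of $x$ lie in $2W_\Z$.

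Take the link of Lemma \ref{lemLink} for $x$, $y$ and $A$, and perform $0$-framed surgery on it. By property (1), the result is $S^3$. The surface $S$ is untouched and is now a Seifert surface of a knot $K$. The meridians and the framing curves of the link lie in the kernel of $\rho$. Hence $\rho$ induces a coloring of $K$, with the same restriction to $S$ and to the boundary torus. In particular, the longitude and the Seifert data $(eP_S,eE_S,i,j)$ do not change. The manifold $\wt Y$ is replaced by the manifold $\wt Y'$ in which $\wt C$ is replaced by the result $\wt C'$ of surgery on the lifted link.

We compute $H_1(\wt C')$. Let $a_k$ and $b_k$ be the meridians of $\wt c_k$ and $\wt c_{m+k}$. The first homology of the exterior of the lifted link is the direct sum of $H_1(\wt\Sigma\times\{0\})=E_S$ and the free $\Q N$-module on these meridians. The meridian coordinates of a cycle are its linking numbers with the components. By (2) and (3), the surgery imposes the relations
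$$
x_k+\sum_lA_{kl}\,b_l=0,\qquad y_l+\sum_k\overline{A_{kl}}\,a_k=0 .
$$
Since $A$ is invertible, $H_1(\wt\Sigma\times\{0\})\to H_1(\wt C')$ is an isomorphism, and $b_l=-z_l$. By (\ref{eqLk}), a class $\xi\in H_1(\wt\Sigma\times\{1\})$ corresponds under this isomorphism to
$$
\xi+\delta\sum_{l,n}\langle\xi,ny_l\rangle\,nb_l+\delta\sum_{k,n}\langle\xi,nx_k\rangle\,na_k .
$$
Substituting $x_k=\sum_lA_{kl}z_l$ and changing the variable $n$, we find
$$
\sum_{k,n}\langle\xi,nx_k\rangle\,na_k=\sum_{l,n}\langle\xi,nz_l\rangle\,n\sum_k\overline{A_{kl}}\,a_k=-\sum_{l,n}\langle\xi,nz_l\rangle\,ny_l .
$$
Thus $\xi$ corresponds to $\theta(\xi)$.

The part of $\wt Y$ below the collar is an unchanged copy of $\wt Y$. So the Mayer--Vietoris sequence identifies $H_1(\wt Y')$ with $E_S/L_S$, and the map $E_S\to H_1(\wt Y')$ becomes $\xi\mapsto\theta(\xi)+L_S$. It is surjective with kernel $\theta^{-1}(L_S)=L$. Now apply Lemma \ref{lemMV}.
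\end{proof}

\subsection{The sufficient condition}\label{SubSuff}

\begin{proof}[Proof of Theorem \ref{thmMain}(2)]
Choose a good Seifert surface $S$ of $K_0$ and stabilize it sufficiently many times. For each non-primary block $e$, Proposition \ref{propLag} gives a Lagrangian $L_e\subset eE_S$ with $\cok(L_e)\cong M_e$. For each primary block $e$, put $L_e:=eL_S$, so that $\cok(L_e)\cong e\calH(K_0)$. Apply Proposition \ref{propSurgery} to $L=\bigoplus_eL_e$.
\end{proof}

It remains to control the trivial block when $N$ is perfect.

\begin{lemma}\label{lemClassical}
Assume that $N$ is perfect. For every $\lambda\in\Lambda$ and every knot $J$, there is a colored knot with longitude $\lambda$ which has a Seifert matrix in common with $J$.
\end{lemma}

\begin{proof}
Take any colored knot with longitude $\lambda$ and a Seifert surface $S$ with $\rho(\pi_1(S))=N$. After adding handles, we may assume that $J$ has a Seifert surface of the same genus. In symplectic bases, the two Seifert matrices differ by a symmetric integer matrix. This is a sum of matrices $\pm vv^T$ with $v$ an integer column. So it suffices to add one such term without changing the coloring of $S$.

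By Alexander duality, $v$ is the vector of linking numbers of a class in $H_1(Y;\Z)$ with the basis curves of $S$. Since $N$ is perfect, the commutator subgroup of $\pi_1(Y)$ maps onto $N$. Hence this class is represented by a knot $c\subset Y$ in the kernel of $\rho$. The complement of $Y$ in $S^3$ is a neighborhood of a graph. So, as in the proof of Lemma \ref{lemLink}, crossing changes inside $Y$ make $c$ unknotted in $S^3$. Surgery on $c$ with framing $\mp1$ returns $S^3$, preserves the coloring of $S$ and of the boundary torus, and adds $\pm vv^T$ to the Seifert matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(3)]
The conditions are necessary by Theorem \ref{thmLevine} and part (1). Suppose that they hold. By Theorem \ref{thmLevine} and Lemma \ref{lemClassical}, there is a colored knot $K_0$ with longitude $\lambda$ and $e_0\calH(K_0)\cong e_0M$. Since $e_0$ is the only primary block, part (2) gives a colored knot $K$ with $\calH(K)\cong M$.
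\end{proof}

\section{Twisted Alexander polynomials}\label{SecPoly}

\subsection{Proof of Theorem \ref{thmPoly}}

By Theorem \ref{thmMain}(1) and (2), we can treat each block separately. The last assertion of the theorem then follows by choosing $K_0$ as in Lemma \ref{lemClassical}, since the rational Alexander module determines the Alexander polynomial. So fix $k$, drop it from the notation, and let $e$ be the block of $\alpha$. We must determine the orders of the modules (\ref{eqTwisted}) which come from $\calD_e(\lambda)$.

We have $e\Q N=\End_F(V)$. Hence every $e\Q\Gamma$-module has the form $H=V\otimes_FH'$, where $\mu$ acts as $\alpha(g)\otimes\tau$ for an automorphism $\tau$ of the $F$-vector space $H'$. Choose a $G$-invariant positive definite form $q$ on $V$. The Galois conjugates of $V$ are pairwise non-isomorphic as representations of $N$, so $q$ identifies $((\C\otimes_FV)\otimes_\Q H)^N$ with $\C\otimes_FH'$, and $\mu$ acts on this space as $\tau$. The order of this module is $\det(t\tau-1)$ if $H'$ is finite-dimensional, and it is zero otherwise. The value zero occurs, since we can take $U\ne0$ in (\ref{eqD}). For $H=eB_\lambda$, Frobenius reciprocity gives $(H',\tau)\cong(V^\lambda,\alpha(g))$.

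By Lemma \ref{lemReal}, the $\Gamma$-invariant alternating forms on a finite-dimensional $H$ correspond to the $\tau$-invariant alternating forms $\omega$ on $H'$, and all Witt classes in this block are zero. So $H$ is a $\lambda$-module exactly when $\rad\omega\cong(V^\lambda,\alpha(g))$. The induced automorphism of $H'/\rad\omega$ is symplectic. Its characteristic polynomial is therefore $t^dh(t+t^{-1})$ for a monic $h\in F[s]$ of degree $d$. This proves that the condition is necessary.

Conversely, let $h\in F[s]$ be monic of degree $d\ge0$ and put $R:=F[s]/(h)$. Choose an $F$-linear map $\ell:R\to F$ such that $(a,b)\mapsto\ell(ab)$ is nondegenerate. The matrix $\left(\begin{smallmatrix}s&-1\\1&0\end{smallmatrix}\right)$ preserves the nondegenerate alternating form $\ell\circ\det$ on $R^2$, and its characteristic polynomial over $F$ is $t^dh(t+t^{-1})$. Taking $H'=V^\lambda\oplus R^2$, with the zero form on $V^\lambda$, gives the required $\lambda$-module. \qed

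\subsection{Examples}

\begin{example}
Let $G=A_5$ and let $g$ be a $5$-cycle. The centralizer of $g$ is $\langle g\rangle$. We have $\Gamma=A_5\times\Z$ and $H_2(\Gamma;\Z)=H_2(A_5;\Z)$. For $\lambda\in\langle g\rangle$, the torus class comes from $H_2(\langle g\rangle;\Z)=0$. So $\Lambda=\langle g\rangle$ by Theorem \ref{thmJL}.

Up to Galois conjugacy, the nontrivial irreducible representations are $\alpha_3,\alpha_4,\alpha_5$, of degrees $3,4,5$. They are defined over $\Q(\sqrt5),\Q,\Q$, and the fixed spaces of $g$ have dimensions $1,0,1$. The polynomials allowed by $\lambda=1$ are among those allowed by $\lambda\ne1$. Therefore $(f,f_3,f_4,f_5)$ consists of the Alexander polynomial and the three twisted Alexander polynomials of a colored knot if and only if $f$ satisfies Seifert's conditions and
$$
f_3\doteq(t-1)\,h_3(t+t^{-1}),\qquad f_4\doteq h_4(t+t^{-1}),\qquad f_5\doteq(t-1)\,h_5(t+t^{-1})
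$$
for some $h_3\in\Q(\sqrt5)[s]$ and $h_4,h_5\in\Q[s]$.
\end{example}

For representations which are not real, the Witt class can restrict the polynomial.

\begin{example}
Let $p>3$ be a prime with $p\equiv3\pmod4$, let $G=\operatorname{PSL}_2(\mathbb{F}_p)$ and let $g$ have order $p$. Let $\alpha$ be an irreducible representation of degree $(p-1)/2$. We show that every nonzero $\Delta_{K,\alpha}$ has at least $h(-p)$ roots on the unit circle, counted with multiplicity, where $h(-p)$ is the class number of $\Q(\sqrt{-p})$.

The longitude $\lambda$ lies in the centralizer $\langle g\rangle$. Suppose first that $\lambda\ne1$. The eigenvalues of $\alpha(\lambda)$ are $\exp(2\pi\sqrt{-1}\,a/p)$, where $0<a<p$ runs over the quadratic residues or over the non-residues. Let $e$ be the block of $\alpha$. Since $\Delta_{K,\alpha}\neq0$, the module $H=e\calH(K)$ is a $\lambda$-module. Its form and an invariant inner product on $V$ give a $\mu$-invariant Hermitian form on $(V\otimes H/\rad H)^N$, whose signature depends only on $w(\lambda)$. The class $w(\lambda)$ is represented by $H_1$ of the closed surface obtained by capping off $\wt S$. This is an $N$-cover branched over one point with monodromy $\lambda$. By the Chevalley--Weil formula \cite{CW34} and Dirichlet's class number formula, the signature is
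$$
\pm\sum_a\Big(1-\frac{2a}{p}\Big)=\pm h(-p).
$$
An isometry of such a form has at least $h(-p)$ eigenvalues of absolute value $1$. If $\lambda=1$, then $\det(t\alpha(g)-1)$ divides $\Delta_{K,\alpha}$ and supplies $(p-1)/2\ge h(-p)$ such roots.
\end{example}

\end{document}
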